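# SU(3) Landau-Zener interferometry with a transverse periodic drive of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven quantum triangle can be solved without assuming that the drive is weak. We obtain the three survival amplitudes of a linearly swept anisotropic spin 1 in terms of explicit convergent series, for any anisotropy and any finite set of transverse tones of any amplitude. They determine the final transition matrix up to transposition. For the outer levels, the logarithm of the amplitude has an expansion in $A\omega/\alpha$ (amplitude times frequency over sweep velocity) whose convergence does not restrict the coupling $A^2/\alpha$. A sum rule follows: the geometric mean of their survival probability over the phase of a periodic drive equals the Landau-Zener value exactly, up to the first amplitude that can empty the level. At finite times we give the propagator as an ordered product of single-crossing solutions, with an error bound uniform in time. This formula contains the known Fresnel-integral populations and gives the step heights at any coupling.

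## I. Introduction

Three diabatic levels that cross pairwise enclose a triangle and form an $SU(3)$ Landau-Zener-Stückelberg-Majorana (LZSM) interferometer [1]. Kenmoe, Tchapda and Fai [2] showed that a periodic transverse drive multiplies the beats and steps in its populations. Their main result expresses the populations through Fresnel integrals, to first order in $A^2/\alpha$. They also proposed an effective five-level model with constant couplings.

Less is known at stronger coupling. Later studies of anisotropic three-level sweeps are largely numerical [3,4]. For two levels, Wubs *et al.* [5] treated low and high frequencies approximately and the crossover numerically. Overlapping resonances are a recognized difficulty in accelerator spin dynamics as well [6]. For finitely many levels with constant couplings, the Brundobler-Elser formula and the no-go rule give some amplitudes exactly [7,8]. Factorizations into single crossings have been proved for two levels at weak coupling [9] and, along isomonodromic deformations, for multilevel systems with rational coefficients [10]. None of these works solves the driven model at general parameters.

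We give such a solution for the complete passage, together with a controlled formula at finite times. Several ingredients are borrowed. The Riccati form of the two-level problem is studied in Ref. [11], and crossings with decaying levels in Ref. [12]. Integrating first over the overall time goes back to Kayanuma [13]. The Laplace representation of a Riccati solution follows Simon [14]. The sum rule is an analogue, for non-decaying fields, of the Zakharov-Shabat trace formula [15]. All results below are analytical.

Section II defines the model. Section III solves the complete passage and Sec. IV treats finite times. Applications are indicated in Sec. V, and Sec. VI concludes. The appendices contain the proofs.

## II. Model

The Hamiltonian is ($\hbar=1$, spin 1)

$$\mathcal H(t)=\alpha tS^z+f(t)S^x+D(S^z)^2, \tag{2.1}$$

where $f$ is a finite sum of cosines, possibly with a static part. We use units with $\alpha=1$. Then $\mathcal H=\mathrm{diag}(E_1,E_2,E_3)+gX$, with $E_1=t+D$, $E_2=0$, $E_3=-t+D$, $X=|1\rangle\langle2|+|2\rangle\langle3|+{\rm h.c.}$, and

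$$g(t)=\frac{f(t)}{\sqrt2}=\sum_kg_ke^{-i\nu_kt}. \tag{2.2}$$

The frequencies $\nu_k$ are distinct and occur with both signs. We set

$$\gamma=\sum_k|g_k|,\qquad \Omega=\max_k|\nu_k|,\qquad \kappa=2\pi\sum_k|g_k|^2 .$$

For a single tone, $f=A\cos(\omega t+\phi)$, one has $\gamma=A/\sqrt2$ and $\kappa=2\pi\delta$, where $\delta=A^2/4\alpha$.

In the interaction picture the propagator $U(t,s)$ is generated by

$$V=g\,e^{it^2/2}\big(e^{iDt}|1\rangle\langle2|+e^{-iDt}|2\rangle\langle3|\big)+{\rm h.c.}=\sum_jV_j,\qquad V_j=e^{i\theta_j}G_j+{\rm h.c.} \tag{2.3}$$

Here $t_1<\dots<t_J$ are the distinct resonance times $\nu_k\mp D$, while $\tau_j=t-t_j$ and $\theta_j=\tau_j^2/2$. The constant matrix $G_j$ contains $e^{-it_j^2/2}g_k|1\rangle\langle2|$ if $t_j=\nu_k-D$, and $e^{-it_j^2/2}g_k|2\rangle\langle3|$ if $t_j=\nu_k+D$.

Appendix A shows that the scattering matrix

$$\mathcal S=\lim_{t\to\infty,\ s\to-\infty}t^{i\kappa S^z/2\pi}\,U(t,s)\,|s|^{-i\kappa S^z/2\pi}\in SU(3) \tag{2.4}$$

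exists. The final probabilities are $P_{n\to m}=|\mathcal S_{mn}|^2$.

In this notation the result of Ref. [2], valid for $\delta\ll1$, reads

$$P_{2\to2}(t)\approx1-p_+(t)-p_-(t),\qquad p_\pm(t)=\Big|\int_{-\infty}^tg(s)\,e^{i(s^2/2\pm Ds)}ds\Big|^2, \tag{2.5}$$

with $P_{1\to1}\approx1-p_+$ and $P_{3\to3}\approx1-p_-$. For a single tone, $p_\pm(\infty)=4\pi\delta\cos^2(\phi\mp\omega D)$.

## III. Complete passage

### A. Exact results

Fix the initial level $n$ and an auxiliary parameter $\lambda$ with ${\rm Im}\,\lambda>0$. Put $w_m(t)=E_n-E_m+|m-n|\lambda$. Starting from $q^{(0)}=|n\rangle$, define vectors $q^{(j)}$ by $q_n^{(j)}=0$ for $j\ge1$ and, for $m\ne n$,

$$q_m^{(j)}(t)=-i\int_0^\infty ds\,e^{isw_m(t-s/2)}\,g(t-s)\Big[(Xq^{(j-1)})_m-\sum_{a+b=j-1}q_m^{(a)}(Xq^{(b)})_n\Big]_{t-s}. \tag{3.1}$$

Unfolding this recursion and inserting Eq. (2.2) gives a finite sum,

$$-ig\,(Xq^{(r-1)})_n=\sum\pm\,g_{k_1}\cdots g_{k_r}\int_{s_i\ge0}d^{r-1}s\;e^{i\Phi(s)+i\lambda u+i(\beta-N)t}. \tag{3.2}$$

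Only even $r$ occur. Each $s_i$ is a time spent in some level $m_i\neq n$. The phase $\Phi$ is a real polynomial of degree at most two, read off from Eq. (3.1), and

$$u=\sum_i|m_i-n|s_i,\qquad\beta=\sum_i(m_i-n)s_i,\qquad N=\nu_{k_1}+\dots+\nu_{k_r}.$$

Integration over $t$ produces a Dirac function $\delta_{\rm D}$, so we define

$$\ell_r(\lambda)=2\pi\sum\pm\,g_{k_1}\cdots g_{k_r}\int d^{r-1}s\;e^{i\Phi+i\lambda u}\,\delta_{\rm D}(\beta-N)\equiv\int_{[0,\infty)}e^{i\lambda u}\,C_r(du). \tag{3.3}$$

For $r=2$, a Dirac function at the endpoint $s=0$ counts one half. Let $C=\sum_rC_r$, and let $C^{*k}$ be its $k$-fold convolution.

Our central result is that, *for $n=1,2,3$ and for every anisotropy and every drive,*

$$\boxed{\ \mathcal S_{nn}=\lim_{\eta\to0^+}\eta\int_0^\infty e^{-\eta u}M_n(u)\,du,\qquad M_n(u)=\sum_{k\ge0}\frac{C^{*k}([0,u])}{k!}.\ } \tag{3.4}$$

*The sums over $r$ and $k$ converge absolutely for every $u$, and so does the integral for every $\eta>0$.* The proof is in Appendix B.

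The outer levels are simpler. For $n=1$ we have $\beta=u$, so the Dirac function confines the $s_i$ to the bounded simplex $u=N$. The weighted time spent away from the level is thus fixed by the net energy exchanged with the drive. Hence $\ell_r(\lambda)=\sum_{N\ge0}c_{r,N}e^{iN\lambda}$ is a finite sum, and only $r=2$ contributes at $N=0$. The amplitude $\mathcal S_{33}$ is $\mathcal S_{11}$ for the drive $f(-t)$.

Consider a periodic drive $f=F(\omega t+\phi)$, with $F$ of period $2\pi$. Put $c_k=\sum_rc_{r,k\omega}$, evaluated at $\phi=0$. Then Eq. (3.4) becomes the Fourier series

$$\mathcal S_{11}(\phi)=\sum_{k\ge0}a_ke^{-ik\phi},\qquad a_0=e^{-\kappa/2},\qquad ka_k=\sum_{j=1}^kj\,c_j\,a_{k-j}. \tag{3.5}$$

It converges in mean square, and in the Abel sense at every $\phi$. Each $c_k$ converges factorially fast at any amplitude, because

$$|c_{r,N}|\le2\pi\,3^{r-1}\gamma^r\,\frac{N^{r-2}}{(r-2)!}. \tag{3.6}$$

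The other probabilities follow from $\mathcal S\in SU(3)$. Row and column sums, together with the cofactor identity $\mathcal S_{22}^*=\mathcal S_{11}\mathcal S_{33}-\mathcal S_{13}\mathcal S_{31}$, give

$$P_{1\to3}+P_{3\to1}=1+P_{2\to2}-P_{1\to1}-P_{3\to3},\qquad P_{1\to3}P_{3\to1}=|\mathcal S_{11}\mathcal S_{33}-\mathcal S_{22}^*|^2 . \tag{3.7}$$

These two probabilities are therefore the roots of a known quadratic, and the remaining four follow by normalization. Exchanging the roots transposes the transition matrix.

### B. Analytical results for slow drives

Define $\varepsilon=3\cosh(1)\,\gamma\Omega$, which is about $3.27A\omega/\alpha$ for a single tone. *If $\varepsilon<1$, then for every $D$ and every coupling strength*

$$\mathcal S_{11}=\exp\sum_{r=2,4,\dots}\ell_r(0),\qquad|\ell_r(0)|\le45\,\gamma^2\varepsilon^{r-2}. \tag{3.8}$$

This is also proved in Appendix B. Unitarity at second order gives $2\,{\rm Re}\,\ell_2(0)=-p_+(\infty)$, and therefore

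$$\big|\ln P_{1\to1}+p_+(\infty)\big|\le\frac{90\,\gamma^2\varepsilon^2}{1-\varepsilon^2}. \tag{3.9}$$

The weak-coupling result (2.5) thus exponentiates. The corrections are small when $A^2\omega\ll\alpha^{3/2}$ and $A\omega\ll\alpha$, which allows $A^2/\alpha$ to be arbitrarily large.

For a single tone the next term is evaluated in Appendix C. With $\vartheta=\phi-\omega D$ and ${\rm Si}$ the sine integral,

$$\begin{aligned}\ln P_{1\to1}={}&-4\pi\delta\cos^2\vartheta-2\pi\delta^2\,{\rm Si}(4\omega^2)\,(\cos2\vartheta+\cos4\vartheta)\\&+\pi\delta^2\,{\rm Re}\big(e^{-2i\phi}I_2+e^{-4i\phi}I_4\big)+\mathcal R,\end{aligned} \tag{3.10}$$

where $|\mathcal R|\le180\,\delta\,\varepsilon^4/(1-\varepsilon^2)$ and

$$\begin{aligned}I_2&=4\sum_\pm\int_0^{2\omega}\frac{e^{iD\sigma}}{2\omega\pm\sigma}\cos\frac{\omega(2\omega\pm\sigma)}2\,\sin\frac{\sigma(2\omega\pm\sigma)}4\,d\sigma,\\ I_4&=2\int_0^{4\omega}\frac{e^{iD\sigma}}{\sigma}\sin\frac{\sigma^2}4\,d\sigma .\end{aligned} \tag{3.11}$$

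Since $\varepsilon\to0$ as $A\to0$, Eq. (3.10) also supplies the $\delta^2$ correction for all $D$ and $\omega$.

For the smallest and the largest triangles, the middle level is determined by the outer ones:

$$P_{2\to2}=\big(2\sqrt{P_{1\to1}}-1\big)^2\quad(D=0),\qquad P_{2\to2}=P_{1\to1}P_{3\to3}+O\Big(\frac{\ln D}D\Big)\quad(D\to\infty). \tag{3.12}$$

The first relation holds because the evolution is then a spin-1 rotation. In that case $\sqrt{P_{1\to1}}$ is the survival probability of the two-level model of Ref. [5], so Eq. (3.5) solves that model too, including its crossover region. The second relation holds for any fixed drive (Appendix A). With Eq. (3.8) it gives the final population of a large triangle with overlapping resonances at strong coupling.

### C. Sum rule

Let the drive be periodic, and let a bar denote the average over $\phi$. By Appendix B, $\mathcal S_{11}$ is an analytic function of $z=e^{-i\phi}$ in the unit disc. It is continuous up to the circle and equals $e^{-\kappa/2}$ at $z=0$. Jensen's inequality then gives, *for all parameters,*

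$$\overline{\ln P_{1\to1}}\ \ge\ -\kappa=-\pi\overline{f^2}/\alpha, \tag{3.13}$$

with equality if $\mathcal S_{11}$ has no zero in the closed disc.

Now raise the amplitude $A$ from zero at fixed waveform. Let $A_c$ be the first amplitude at which $P_{1\to1}$ vanishes for some phase. For $A<A_c$ the winding number of $\mathcal S_{11}(\phi)$ is continuous in $A$, so it keeps its initial value zero. By the argument principle the disc contains no zero, and

$$\boxed{\ \overline{\ln P_{1\to1}}=-\pi\overline{f^2}/\alpha\qquad(A<A_c).\ } \tag{3.14}$$

The right side depends neither on $D$ nor on $\omega$, and on the waveform only through its mean square. For a single tone, Eq. (3.8) shows that $A_c>0.3\,\alpha/\omega$. The same statements hold for level 3.

The middle level obeys a corresponding bound. Adding the cofactor identities for $\mathcal S_{11}$ and $\mathcal S_{33}$ in modulus and using the Cauchy-Schwarz inequality gives

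$$(|\mathcal S_{11}|+|\mathcal S_{33}|)(1-|\mathcal S_{22}|)\le|\mathcal S_{12}\mathcal S_{21}|+|\mathcal S_{32}\mathcal S_{23}|\le1-|\mathcal S_{22}|^2 .$$

Hence $|\mathcal S_{22}|\ge|\mathcal S_{11}|+|\mathcal S_{33}|-1$, a known property of unitary matrices [16]. Since $\overline{|\mathcal S_{11}|}$ and $\overline{|\mathcal S_{33}|}$ are at least $e^{-\kappa/2}$,

$$\overline{P_{2\to2}}\ge(2e^{-\kappa/2}-1)^2\qquad(\kappa\le2\ln2). \tag{3.15}$$

The bound is sharp, because a static coupling with $D=0$ attains it.

## IV. Finite-time evolution

### A. Analytical results

Write $\langle x\rangle=\sqrt{1+x^2}$ and $\gamma_j=\|G_j\|$. The matrix $\Lambda_j=[G_j,G_j^\dagger]$ is diagonal. Let $U_j$ solve the single-crossing problem $i\dot U_j=V_jU_j$, with $U_j|\tau_j|^{i\Lambda_j}\to1$ as $t\to-\infty$.

If $G_j$ has a single nonzero entry $b_j$, then $U_j$ is Zener's solution [17]. It acts on the two coupled levels as $\begin{pmatrix}x&-y^*\\y&x^*\end{pmatrix}$, where

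$$x=e^{(i\tau_j^2-\pi\gamma_j^2)/4}\,\mathcal D_{-i\gamma_j^2}(\xi),\qquad y=-b_j^*\,e^{(i\pi-i\tau_j^2-\pi\gamma_j^2)/4}\,\mathcal D_{-1-i\gamma_j^2}(\xi). \tag{4.1}$$

Here $\xi=-e^{i\pi/4}\tau_j$ and $\mathcal D$ is Weber's function. If two resonances coincide, $U_j$ is the propagator of the three-level model of Ref. [18].

Define

$$\Theta(t)=\prod_j\langle\tau_j\rangle^{-i\Lambda_j},\qquad W_j(t)=\Theta(t_j)^\dagger\,\langle\tau_j\rangle^{i\Lambda_j}\,U_j(t)\,\Theta(t_j), \tag{4.2}$$

and let $U(t)=\lim_{s\to-\infty}U(t,s)\Theta(s)$, so that $P_{n\to m}(t)=|U_{mn}(t)|^2$. Appendix D proves that, *for every drive and every $D$,*

$$\boxed{\ \sup_t\big\|U(t)-\Theta(t)W_J(t)\cdots W_1(t)\big\|\le C_0(1+\gamma)^4\sum_{j\ne k}\gamma_j\gamma_k\frac{\ln(2+|t_j-t_k|)}{|t_j-t_k|},\ } \tag{4.3}$$

*where $C_0$ is an absolute constant.*

At weak coupling the error is of second order in the drive. To first order the product equals $1-i\int_{-\infty}^tV$, which yields Eq. (2.5). Unlike Eq. (2.5), the product also becomes exact at any fixed coupling as the resonances move apart.

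At $t=\infty$, a two-level factor $W_j$ has diagonal entries $e^{-\pi\gamma_j^2}$. Its upper off-diagonal entry has modulus $(1-e^{-2\pi\gamma_j^2})^{1/2}$. The phase of that entry is the sum of $\arg b_j$, a Stokes phase depending only on $\gamma_j$, and the logarithms from $\Theta(t_j)$.

For a single tone with $D,\omega>0$ and $D\ne\omega$, all four crossings have $\gamma_j^2=\delta/2$, so the Stokes phases cancel in $P_{2\to2}$. Put

$$p=e^{-\pi\delta},\qquad\chi_\pm=\phi\pm\Big[\omega D+\frac\delta4\ln\frac{\langle2D+2\omega\rangle}{\langle2D-2\omega\rangle}\Big]. \tag{4.4}$$

The two 1-2 crossings differ in phase by $2\chi_-$, and the two 2-3 crossings by $2\chi_+$. They occur in the order (12),(12),(23),(23) if $D>\omega$, and (12),(23),(12),(23) if $D<\omega$. Multiplying the four factors gives

$$P_{2\to2}=\begin{cases}\prod_\pm\big[1-4p(1-p)\cos^2\chi_\pm\big],&D>\omega,\\[4pt]\big|p^2-\sqrt p\,(1-p)\big(e^{2i\chi_-}+e^{-2i\chi_+}\big)\big|^2,&D<\omega.\end{cases} \tag{4.5}$$

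The error is $O[\delta(1+\delta)^2L^{-1}\ln(2+L)]$, with $L=\min(\omega,D,|D-\omega|)$.

Both lines reduce to Eq. (2.5) at first order in $\delta$. This explains the symmetry under $D\leftrightarrow\omega$ noted in Ref. [2]. The symmetry is lost at strong coupling, where the first line tends to 1 and the second to 0.

For $D>\omega$ one also finds $P_{1\to1}=|p-(1-p)e^{-2i\chi_-}|^2$, within the same error. The winding number of this amplitude changes at $p=1/2$. The threshold of the sum rule (3.14) therefore satisfies $A_c^2/\alpha\to4\ln2/\pi$ as $L\to\infty$.

### B. Quantized fields description

In the Floquet picture [19], $a_k$ in Eq. (3.5) is the amplitude to remain in level 1 while exchanging $k$ photons. The value of $a_0$ and the absence of negative $k$ extend the Brundobler-Elser formula and the no-go rule [7,8] to infinite bands. Those rules leave the $a_k$ with $k\ge1$ undetermined, and Eq. (3.5) supplies all of them.

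We can also identify what the five-level model of Ref. [2] computes. For $\omega\ll D$, with its coupling matched at weak drive, it predicts $P_{2\to2}=e^{-4\pi\delta}=p^4$, independently of $\phi$. For $\varepsilon<1$, Eq. (3.9) bounds $P_{1\to1}$ and $P_{3\to3}$ from below uniformly in $D$. Equations (3.12) and (3.14) then give

$$\overline{\ln P_{2\to2}}=-4\pi\delta+O(\ln D/D). \tag{4.6}$$

The five-level value is thus the geometric mean over the phase. For separated resonances, the first line of Eq. (4.5) has geometric mean $\max(p,1-p)^4$. There the identification holds for $p>1/2$ and fails for $p<1/2$.

### C. Further extensions

The proof of Eq. (4.3) uses only $[S^z,G_j]=G_j$ and the nondegeneracy of $S^z$. It therefore holds for any spin $S$, with $C_0$ depending on $S$. The resonances of the pair $(m,m-1)$ of spin projections then lie at $t=\nu_k-(2m-1)D$.

## V. Experimental relevance

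Reference [2] maps Eq. (2.1) onto the triplet of two Ising-coupled qubits and onto bosons in a double well. Preparing states in these systems requires transfers of order one, which lie outside the range of Eq. (2.5). Equation (4.3) covers such transfers for any fixed number of bosons. For example, with $D>\omega$, $p=1/2$ and $L\gg1$, the phase of the drive alone tunes $P_{1\to1}$ between 0 and 1. Equation (3.14) offers a calibration: a phase scan measures $\overline{f^2}/\alpha$ without knowledge of $D$, $\omega$ or the waveform.

## VI. Conclusions

We have removed the weak-coupling restriction from the transversely driven $SU(3)$ interferometer. Equation (3.4) gives the survival amplitudes at all parameters. It leads to the exponentiated formula (3.10) and the sum rule (3.14). Equation (4.3) extends the Fresnel-integral populations to arbitrary coupling with a proved error bound.

Three limitations remain. The general solution is a series followed by an Abel limit, not an elementary closed form. Equation (3.7) does not say which root is $P_{1\to3}$. Finally, when strongly driven resonances overlap, we obtain the final populations but not their time profile.

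## Appendix A: The scattering matrix

For Hermitian $K(t)$, the matrix $e^{iK}U$ evolves with the Hamiltonian

$$\tilde H=e^{iK}Ve^{-iK}-\int_0^1e^{i\sigma K}\dot Ke^{-i\sigma K}d\sigma . \tag{A1}$$

We choose

$$K=\sum_jK_j,\qquad K_j=-i\rho(\tau_j)e^{i\theta_j}G_j+{\rm h.c.},\qquad\rho(x)=\frac x{1+x^2}. \tag{A2}$$

Then $K_j=O(\gamma_j/\langle\tau_j\rangle)$ and $\dot K_j=V_j+O(\gamma_j/\langle\tau_j\rangle^2)$.

*Existence.* Let $G=\sum_je^{i\theta_j}G_j$. For large $|t|$,

$$\tilde H=\tfrac i2[K,V]+O(t^{-2})=[G,G^\dagger]/t+O(t^{-2})=g^2S^z/t+O(t^{-2}).$$

The function $g^2-\kappa/2\pi$ is a finite sum of nonconstant exponentials, so its integral against $1/t$ converges. Hence the limit (2.4) exists. At fixed frequencies the convergence is uniform for bounded $D$ and $g_k$, so $\mathcal S$ is continuous in these parameters. Moreover, $U_{nn}(T+x,-T+x)\to\mathcal S_{nn}$ for each fixed $x$.

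*Mirror symmetry.* Since $\mathcal H$ is real and symmetric, transposing a propagator reverses its time ordering. Reversing $t$ and exchanging levels 1 and 3 turns $\mathcal H$ into the Hamiltonian with drive $f(-t)$. This gives the relation between $\mathcal S_{33}$ and $\mathcal S_{11}$ used in Sec. III.

*Large triangles.* Fix the drive, and take $t\ge0$ and $D\ge2\Omega+2$. Set

$$v=\sum_k\frac{g_ke^{-i\nu_kt}}{t+D+\nu_k},\qquad \psi=\Big(1,\ v,\ \frac{gv}{2t+1}\Big)^T.$$

Direct substitution gives

$$\Big[i\partial_t+\frac{g^2}{t+D}-(\mathcal H-E_1)\Big]\psi=O\Big(\frac1{(1+t)(t+D)}\Big).$$

The right side has integral $O(\ln D/D)$. By unitarity, level 1 decouples on $t\ge0$ up to this error. By mirror symmetry, so does level 3 on $t\le0$. Thus $\mathcal S_{13}=O(\ln D/D)$, and the cofactor identity gives the second relation in Eq. (3.12).

## Appendix B: Proof of Eqs. (3.4)–(3.6) and (3.8)

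**1. Analyticity.** Let $a_T(\lambda)$ be the $nn$ element of the propagator of $H_\lambda=-{\rm diag}(w_m)+gX$ from $-T$ to $T$. It is entire in $\lambda$. For $\eta={\rm Im}\,\lambda\ge0$ the levels $m\ne n$ are damped, so the propagator is a contraction and $|a_T|\le1$.

A real $\lambda$ shifts the sweep in time relative to the drive if $n=1,3$, and replaces $D$ by $D-\lambda$ if $n=2$. By Appendix A, $a_T$ therefore converges on the real axis to a continuous function. Each $a_T$ is the Poisson integral of its boundary values. By dominated convergence, $a_T\to a$ in the closed upper half-plane. The limit is analytic inside, continuous up to the boundary and bounded by 1, with $a(0)=\mathcal S_{nn}$.

**2. Riccati solution.** A vector $e^{-i\int\mu}q$ with $q_n=1$ solves the Schrödinger equation for $H_\lambda$ if

$$\mu=g(Xq)_n,\qquad(i\partial_t+w_m)q_m=g\,[(Xq)_m-q_m(Xq)_n]. \tag{B1}$$

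Equation (3.1) is the expansion of Eq. (B1) in powers of $g$, using the retarded Green's function.

To count its terms, give each one the weight $\prod_i\zeta/|m_i-n|$, before the tones are expanded. Let $x(\zeta)$ and $y(\zeta)$ be the total weights for a level with $|m-n|=1$ and $2$, respectively. They are generated by

$$x=\zeta(1+y+x^2),\quad y=\tfrac12\zeta x(1+y)\quad(n=1,3);\qquad x=\zeta(1+2x^2)\quad(n=2).$$

At $\zeta=1/3$ these monotone maps preserve the region $0\le x\le\frac12$, $0\le y\le\frac14$. Hence the terms with $j$ integrations, in $q_m^{(j)}$ or in $(Xq^{(j)})_n$, satisfy

$$\sum\prod_i|m_i-n|^{-1}\le3^j. \tag{B2}$$

It follows that $|q_m^{(j)}|\le(3\gamma/\eta)^j$. For $\eta>3\gamma$, the series $q=\sum_jq^{(j)}$ converges uniformly in $t$ and solves Eq. (B1).

Each term with $j\ge1$ vanishes as $|t|\to\infty$ by the Riemann-Lebesgue lemma, so $q\to|n\rangle$. Because the propagator is a contraction,

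$$e^{Z(T)}=a_T(\lambda)+o(1)\to a(\lambda),\qquad Z(T)=-i\int_{-T}^T\mu\,dt . \tag{B3}$$

**3. Time integration.** Each integral in Eq. (3.2) has the form $\int h(\beta)e^{i(\beta-N)t}d\beta$. To obtain $h$, eliminate the outermost $s_i$, which has $|m_i-n|=1$, in favor of $\beta$. This gives

$$|h|\le\eta^{2-r}\prod_i|m_i-n|^{-1}.$$

For $r\ge4$, $h$ is continuous by dominated convergence. For $r=2$ its only discontinuity is a jump at $\beta=0$.

The Cesàro mean $T^{-1}\int_0^TZ(T')dT'$ integrates each $h$ against $2\pi$ times the Fejér kernel centered at $N$. Each term thus tends to $2\pi h(N)$, with the half value at a jump. By Eq. (B2), the terms of order $r$ are bounded together, uniformly in $T$, by

$$2\pi\,3^{r-1}\gamma^r\eta^{2-r}. \tag{B4}$$

This is summable for $\eta>3\gamma$, so the Cesàro mean of $Z$ tends to $\sum_r\ell_r(\lambda)$.

If $a(\lambda)$ were zero, Eq. (B3) would force ${\rm Re}\,Z\to-\infty$, which is incompatible with a finite Cesàro limit. So $a(\lambda)\neq0$. The continuous function $Z(T)$ then converges, necessarily to its Cesàro limit, and

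$$a(\lambda)=\exp\sum_r\ell_r(\lambda)\qquad(\eta>3\gamma). \tag{B5}$$

**4. Removal of the damping.** For every $\eta>0$, expression (B4) also bounds $\int e^{-\eta u}|C_r|(du)$. Taking $\eta>3\gamma$ shows that the series for $M_n(u)$ converges absolutely. It also turns Eq. (B5) into

$$a(\lambda)=-i\lambda\int_0^\infty e^{i\lambda u}M_n(u)\,du . \tag{B6}$$

Since $|a|\le1$, the function $ia(\lambda)/\lambda$ belongs to the Hardy space $H^2$ of every half-plane ${\rm Im}\,\lambda>\eta_0>0$. By the Paley-Wiener theorem, it is the transform of a function whose product with $e^{-\eta_0u}$ is square integrable. By uniqueness of the Laplace transform, that function is $M_n$. Thus Eq. (B6) converges absolutely and holds for all $\eta>0$. Letting $\lambda=i\eta\to0$ gives Eq. (3.4).

**5. Outer levels.** For $n=1$ and $N>0$,

$$\int d^{r-1}s\;\delta_{\rm D}(u-N)=\frac{N^{r-2}}{(r-2)!}\prod_i|m_i-n|^{-1}.$$

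Together with Eq. (B2) this proves Eq. (3.6). At $N=0$ only $r=2$ survives, and it gives $-\pi\sum_k|g_k|^2=-\kappa/2$.

For a periodic drive, $a$ is bounded and has period $2\pi/\omega$. It is therefore analytic in $z=e^{i\omega\lambda}$ in the unit disc. A real $\lambda$ changes $\phi$ into $\phi-\omega\lambda$. For $\phi=0$ and small $z$, Eq. (B5) reads $a=\exp\sum_kc_kz^k$. Comparing Taylor coefficients gives Eq. (3.5).

For a general drive, use $N^{r-2}/(r-2)!\le\Omega^{r-2}e^{N/\Omega}$. Since $g$ is real, $\sum_k|g_k|e^{\nu_k/\Omega}\le\gamma\cosh1$. Hence

$$\sum_N|c_{r,N}|\le2\pi\,3^{r-1}\Omega^{r-2}(\gamma\cosh1)^r\le45\,\gamma^2\varepsilon^{r-2}.$$

For $\varepsilon<1$, the series in Eq. (B5) converges uniformly in the closed half-plane. The identity then extends to $\lambda=0$ by analyticity and continuity, which proves Eq. (3.8).

## Appendix C: The fourth-order term

For a single tone, $\nu_k=\pm\omega$ and $g_k=\sqrt{\delta/2}\,e^{\mp i\phi}$. At $r=4$ only $N=2\omega$ and $N=4\omega$ contribute, and the recursion produces two structures.

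The first comes from $-q_2^2$ and has sign $-1$. Its drive factors are $g(y+s)g(y)g(y-s_1)g(y-s_2)$, with frequencies $\nu_0,\nu',\nu_1,\nu_2$. Its sweep phase is $u(y+D)+(s^2-s_1^2-s_2^2)/2$, where $u=s+s_1+s_2$. On $u=N$, for each contributing choice of frequencies, the total phase reduces to

$$ND+x_1x_2,\qquad x_i=s_i-\nu'-\nu_i.$$

The domain in the $(x_1,x_2)$ plane is one triangle for $N=4\omega$ and four triangles for $N=2\omega$. In each case these triangles and their images under $x\to-x$ tile the square $[-2\omega,2\omega]^2$. The integral of $e^{ix_1x_2}$ over that square is $4\,{\rm Si}(4\omega^2)$. The contribution to $\ell_4(0)$ is therefore

$$-\pi\delta^2\,{\rm Si}(4\omega^2)\,(e^{-2i\vartheta}+e^{-4i\vartheta}). \tag{C1}$$

The second structure is the path $1\to2\to3\to2\to1$ and has sign $+1$. Label its durations $s_1,s_2,s_3$ and its frequencies $\nu_1,\dots,\nu_4$, starting from the latest. Put $\sigma=s_1+s_3$ and $d=s_1-s_3$. The constraint gives $s_2=(N-\sigma)/2$, and the measure is $d\sigma\,dd/4$ on $|d|\le\sigma\le N$. The phase is

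$$D\sigma+d\Big[\frac{N+\sigma}4-\frac{\nu_1+\nu_4}2\Big]-(\nu_1+\nu_2-\nu_3-\nu_4)\frac{N-\sigma}4-(\nu_1-\nu_4)\frac\sigma2 .$$

Integration over $d$ gives $I_4$ for $N=4\omega$. For $N=2\omega$, the choices $\nu_1=-\omega$ and $\nu_4=-\omega$ combine into the upper-sign term of $I_2$. The choices $\nu_2=-\omega$ and $\nu_3=-\omega$ give the lower-sign term. The contribution is

$$\tfrac12\pi\delta^2\,(e^{-2i\phi}I_2+e^{-4i\phi}I_4). \tag{C2}$$

Twice the real part of (C1) plus (C2) gives the $\delta^2$ terms of Eq. (3.10). The bound on $\mathcal R$ follows from Eq. (3.8).

## Appendix D: Proof of Eq. (4.3)

Write $e_{jk}=\ln(2+|\Delta|)/|\Delta|$, where $\Delta=t_j-t_k$. Put $\mathcal E=\sum_{j\ne k}\gamma_j\gamma_ke_{jk}$ and $\Gamma=1+\gamma$, and note that $\sum_j\gamma_j\le2\gamma$. The sign $\lesssim$ hides absolute constants, and $\|\cdot\|_p$ is the $L^p$ norm in time.

Let $l_{jk}(t)=|\ln(\langle\tau_k\rangle/\langle\Delta\rangle)|$. We use the estimates

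$$\sup_t\frac1{\langle\tau_j\rangle\langle\tau_k\rangle},\quad\int\frac{dt}{\langle\tau_j\rangle\langle\tau_k\rangle},\quad\sup_t\frac{l_{jk}}{\langle\tau_j\rangle},\quad\int\frac{l_{jk}\,dt}{\langle\tau_j\rangle^2}\ \lesssim\ e_{jk}. \tag{D1}$$

The first two follow by splitting the time axis midway between $t_j$ and $t_k$. The last two follow from $l_{jk}\lesssim|\tau_j|/\langle\Delta\rangle$ for $|\tau_j|\le\langle\Delta\rangle/2$, and $l_{jk}\le\ln(2\langle\tau_j\rangle)$ elsewhere.

We also need a comparison bound. Suppose two Hermitian Hamiltonians satisfy $H'-H=\dot Q+R$. Integration by parts in Duhamel's formula shows that their propagators differ by at most

$$2\|Q\|_\infty+\|Q\|_2\big(\|H\|_2+\|H'\|_2\big)+\|R\|_1 . \tag{D2}$$

**1. Cross terms.** Equation (A1) reads $\tilde H=\sum_kF_k(K)$, where

$$F_k(Y)=e^{iY}V_ke^{-iY}-\int_0^1e^{i\sigma Y}\dot K_ke^{-i\sigma Y}d\sigma .$$

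On Hermitian $Y$, the first two derivatives of $F_k$ are $\lesssim\gamma_k$, and $\|F_k(0)\|\lesssim\gamma_k/\langle\tau_k\rangle^2$. So both $\tilde H$ and $\sum_kF_k(K_k)$ have $L^2$ norm $\lesssim\Gamma^2$. Adding the $K_j$ one at a time gives

$$\tilde H=\sum_kF_k(K_k)+\sum_{j\ne k}[F_k(K_j)-F_k(0)]+O\Big(\Gamma\sum_{i<j}\|K_i\|\|K_j\|\Big).$$

By Eq. (D1), the last term has $L^1$ norm $\lesssim\Gamma\mathcal E$.

For the middle term, note that

$$K_j=e^{i\theta_jS^z}\big[-i\rho(\tau_j)(G_j-G_j^\dagger)\big]e^{-i\theta_jS^z}.$$

Each entry of $F_k(K_j)-F_k(0)$ is therefore a sum of two terms of the form $be^{\pm i\varphi}$. Here $\varphi=\theta_k+(m-1)\theta_j$, with integer $|m|\le2$, so that $\dot\varphi=m\tau_j+\Delta$. The amplitudes obey

$$|b|\lesssim\frac{\gamma_j\gamma_k}{\langle\tau_j\rangle},\qquad|\dot b|\lesssim\frac{\gamma_j\gamma_k}{\langle\tau_j\rangle}\Big(\frac1{\langle\tau_j\rangle}+\frac1{\langle\tau_k\rangle^2}\Big).$$

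We write $be^{i\varphi}=\dot Q+R$. For $m=0$, take $Q=be^{i\varphi}/i\Delta$, so that $|R|=|\dot b|/|\Delta|$. For $m\ne0$, take $Q=-i\rho(\dot\varphi)be^{i\varphi}$, so that

$$|Q|\lesssim\frac{\gamma_j\gamma_k}{\langle\Delta\rangle}\Big(\frac1{\langle\tau_j\rangle}+\frac1{\langle\dot\varphi\rangle}\Big),\qquad|R|\lesssim\frac{\gamma_j\gamma_k}{\langle\tau_j\rangle}\Big(\frac1{\langle\dot\varphi\rangle}+\frac1{\langle\tau_k\rangle}\Big).$$

The first bound uses $\langle\Delta\rangle\le\langle\dot\varphi\rangle+2\langle\tau_j\rangle$. Equation (D1) applies to the second, because $\dot\varphi$ vanishes at distance $|\Delta/m|$ from $t_j$.

In both cases $\|Q\|_\infty$, $\|Q\|_2$ and $\|R\|_1$ are $\lesssim\gamma_j\gamma_ke_{jk}$. By Eq. (D2), replacing $\tilde H$ with $\sum_jF_j(K_j)$ changes the propagator by $\lesssim\Gamma^2\mathcal E$.

**2. Logarithmic phases.** Since $\frac i2[K_j,V_j]=\rho(\tau_j)\Lambda_j$,

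$$F_j(K_j)=\rho(\tau_j)\Lambda_j+h_j,\qquad\|h_j\|\lesssim\gamma_j\Gamma^2/\langle\tau_j\rangle^2.$$

The terms $\rho(\tau_j)\Lambda_j$ generate exactly $\Theta(t)$. Removing them leaves the Hamiltonian $\sum_j\Theta^\dagger h_j\Theta$.

Put $\Theta_j(t)=\langle\tau_j\rangle^{-i\Lambda_j}\Theta(t_j)$. Then $\|\Theta-\Theta_j\|\lesssim\sum_{k\ne j}\gamma_k^2l_{jk}$. By Eq. (D1), replacing each $\Theta^\dagger h_j\Theta$ with $\hat h_j=\Theta_j^\dagger h_j\Theta_j$ costs $\lesssim\Gamma^3\mathcal E$ in total.

**3. Ordering.** The propagator of $\hat h_j$ from $t=-\infty$ is $y_j=\Theta_j^\dagger e^{iK_j}U_j\Theta(t_j)$. It satisfies

$$\|y_k-1\|\lesssim\gamma_k\Gamma^2/\langle\tau_k\rangle\quad(t\le t_k),\qquad\|y_k-1\|\lesssim\gamma_k\Gamma^2\quad(t>t_k). \tag{D3}$$

The Hamiltonian generating $y_J\cdots y_1$ differs from $\sum_j\hat h_j$ by at most $2\sum_{j<k}\|\hat h_j\|\,\|y_k-1\|$. For $t\le t_k$ we apply Eq. (D1), and for $t>t_k$ we use $\tau_j>|\Delta|$. The integral is $\lesssim\Gamma^4\mathcal E$. Since $K\to0$ as $t\to-\infty$,

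$$U(t)=e^{-iK}\,\Theta\,y_J\cdots y_1+O(\Gamma^4\mathcal E). \tag{D4}$$

**4. Comparison with the product.** By Eq. (4.2), $W_j=(\Theta_j^\dagger e^{-iK_j}\Theta_j)\,y_j$. Three operations turn $\Theta W_J\cdots W_1$ into the main term of Eq. (D4):

- Replacing $\Theta_j$ with $\Theta$ in each bracket costs $\lesssim\sum_{j\neq k}\|K_j\|\gamma_k^2l_{jk}\lesssim\Gamma\mathcal E$.
- Moving each bracket to the left of the $y_k$ with $k>j$ costs $\lesssim\sum_{j<k}\|K_j\|\,\|y_k-1\|\lesssim\Gamma^2\mathcal E$.
- Merging the factors $e^{-iK_j}$ into $e^{-iK}$ costs $\lesssim\sum_{j<k}\|K_j\|\,\|K_k\|\lesssim\mathcal E$.

All three bounds are uniform in $t$ by Eqs. (D1) and (D3). This proves Eq. (4.3). For spin $S$ the same argument applies with $|m|\le2S$ and constants depending on $S$.
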